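\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Rigidity of the parallel transport map]{Rigidity of the parallel transport map and Riemannian submersions onto symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

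\begin{abstract}
The parallel transport map is a Riemannian submersion from a Hilbert space onto a compact symmetric space. We prove that it is the only one, up to an isometry and a trivial factor, provided that no irreducible factor of the symmetric space is a sphere or a complex or quaternionic projective space. No symmetry, minimality or Fredholm condition is imposed on the fibers. The gauge action of the path group is recovered from the metric, by showing that the horizontal vector fields satisfy the defining relations of the positive part of an affine Kac--Moody algebra. By the same relations we prove that every Riemannian submersion from a closed manifold of nonnegative curvature onto a simply connected compact symmetric space without rank one factors is a homogeneous fiber bundle. Counterexamples to both statements are given in rank one.
\end{abstract}

\maketitle

%%%%%%%
\section{Introduction}

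A symmetric space $M = G/K$ of compact type is a metric quotient of a flat space. Indeed, solving the equation $g^{-1}g' = u$ with $g(0) = e$ and taking the coset $g(1)K$ defines a Riemannian submersion
\[
\Phi_K : V_\fg := L^2([0,1], \fg) \longrightarrow M,
\]
the \emph{parallel transport map} of Terng and Thorbergsson (\cite{Ter95}, \cite{TT95}). It turns closed submanifolds of $M$ into proper Fredholm (PF) submanifolds of a Hilbert space, and orbits of Hermann actions into orbits of gauge actions of path groups. The principal curvatures of such lifts were studied by Koike \cite{Koi02}. Morimoto \cite{Mor21} computed them for all orbits of Hermann actions and compared the austere property of an orbit with that of its lift.

This whole theory starts from one particular submersion, given by a Lie theoretic formula. One may therefore ask whether the geometry of the lifts belongs to $M$ or to the formula:
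\begin{quote}
\emph{What are all the Riemannian submersions from Hilbert spaces onto $M$?}
\end{quote}
Riemannian submersions defined on finite dimensional Euclidean spaces were studied by Gromoll and Walschap \cite{GW01}. Lebedeva, Petrunin and Zolotov \cite{LPZ19} characterized the subsets of metric quotients of Hilbert spaces, and Morimoto \cite{Mor25} extended $\Phi_K$ to reductive homogeneous spaces. For isoparametric submanifolds, the problem of recovering the path group from the metric is the subject of the works of Heintze--Liu \cite{HL99} and Gorodski--Heintze \cite{GH12}. We know of no earlier answer to the above question for any $M$.

In this paper we answer it for all $M$ without a classical rank one factor. Throughout, maps are smooth, $G$ acts almost effectively on $M$, and a \emph{factor} of $M$ is an irreducible factor of its universal cover.

\begin{thmI}
Let $M = G/K$ be a symmetric space of compact type, no factor of which is a sphere, a complex projective space or a quaternionic projective space. Let $\pi : V \to M$ be a Riemannian submersion from a real Hilbert space. Then there exist a Hilbert space $N$ and a bijective affine isometry $\iota : V_\fg \oplus N \to V$ such that
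\[
\pi(\iota(v, w)) = \Phi_K(v) \qquad \text{for all } v \in V_\fg,\ w \in N.
\]
\end{thmI}

In particular the fibers of $\pi$ are automatically homogeneous PF submanifolds. Up to congruence and a flat factor, a submanifold of $M$ has only one lift to a Hilbert space, so the nonzero principal curvatures of the lift and its austere property are Riemannian invariants of the submanifold. The results of \cite{Mor21} thus hold for every $\pi$.

The main difficulty is that no group acts on $V$ at the outset, and the interval $[0,1]$ is not visible. We start from the fact that, by O'Neill's formula, the horizontal distribution is integrable over every flat of $M$. We show that the resulting commutation relations present the positive part of the twisted loop algebra of $(G,K)$. The variable $t \in [0,1]$ then appears as the variable which counts the length of an iterated bracket of horizontal vector fields. Finally, the fact that horizontal geodesics are straight lines forces the inner products of these brackets to be the $L^2$-inner products.

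In higher rank the first two steps use only that the total space has nonnegative curvature. This leads to a rigidity theorem in finite dimensions.

\begin{thmII}
Let $M = G/K$ be a simply connected symmetric space of compact type without factors of rank one, where $G$ is simply connected. Let $\pi : E \to M$ be a Riemannian submersion from a closed connected manifold of nonnegative sectional curvature. Then $K$ acts smoothly on the fiber $F = \pi^{-1}(eK)$ in such a way that $\pi$ is isomorphic, as a smooth fiber bundle, to $G \times_K F \to G/K$. In particular, if $M$ is a Lie group then the bundle is trivial.
\end{thmII}

Flats of the base were used to restrict nonnegatively curved vector bundles by \"Ozaydin and Walschap \cite{OW94}. Homogeneity of vector bundles was proved by Guijarro, Sadun and Walschap \cite{GSW01} for connections with parallel curvature over symmetric spaces, and by Tapp \cite{Tap17} for radially symmetric connections over spheres. In Theorem II no equation is imposed on the connection, and the structure group is a priori the diffeomorphism group of $F$. We reduce it to finite dimensions by means of Wilking's theory of dual foliations \cite{Wil07}.

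The plan is as follows. Section \ref{pre} fixes the notation. In Section \ref{alg} we give the presentation of the twisted current algebra, and in Section \ref{hor} we represent this algebra by vector fields. Theorems I and II are proved in Sections \ref{hilb} and \ref{closed} respectively. Section \ref{counter} contains the counterexamples in rank one.

%%%%%%%
\section{Preliminaries}\label{pre}

Let $G$ be a connected compact semisimple Lie group, $K$ a symmetric subgroup with involution $\sigma$, and $\fg = \fk + \fm$ the canonical decomposition. The metric of $M = G/K$ comes from an inner product on $\fg$ invariant under $\Ad(G)$ and $\sigma$. Since the action is almost effective we have $\fk = [\fm, \fm]$ and $\fm = [\fk, \fm]$. The factors of $M$ correspond to a decomposition $\fm = \fm_1 + \dots + \fm_r$ into irreducible $\fk$-modules with $[\fm_i, \fm_j] = 0$ for $i \neq j$. We set $n := \dim M$.

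Let $P$ be the Hilbert Lie group of $H^1$-paths $h : [0,1] \to G$ with $h(0) = e$. The map $h \mapsto h'h^{-1}$ is a diffeomorphism of $P$ onto $V_\fg$ (\cite{TT95}). We define $\Psi : V_\fg \to M$ by
\begin{equation}\label{Psi}
\Psi(h'h^{-1}) := h(1)K .
\end{equation}
If $g \in P$ and $g^{-1}g' = u$, then $h(t) := g(1-t)^{-1}g(1)$ satisfies $h(1) = g(1)$ and $(h'h^{-1})(t) = u(1-t)$. Thus $\Psi$ and $\Phi_K$ differ by a linear isometry of $V_\fg$, and we may work with $\Psi$.

Let $\pi : E \to M$ be a Riemannian submersion, where $E$ is a closed connected Riemannian manifold or a real Hilbert space. Geodesics of $M$ lift to complete horizontal geodesics, and so $\pi$ is surjective. We consider the pull-back
\[
\hat E := \{(p, g) \in E \times G \mid \pi(p) = gK\}.
\]
It is a principal $K$-bundle over $E$, with $(p,g)k = (p,gk)$. For $z = (p,g) \in \hat E$ and $x \in \fm$ let $Z_z(x) \in T_pE$ be the horizontal lift of $dL_g(x)$. Each $\xi \in \fg$ defines a vector field
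\[
\hat\xi_z := (Z_z(\xi_\fm),\ g\xi)
\]
on $\hat E$. The flows of these fields are
\begin{equation}\label{flow}
\varphi^x_s(z) = (\exp_p sZ_z(x),\ g \exp sx), \qquad \varphi^\kappa_s(z) = (p,\ g\exp s\kappa)
\end{equation}
for $x \in \fm$ and $\kappa \in \fk$. Let $A_z : \Lambda^2 \fm \to \ker d\pi_p$ be O'Neill's integrability tensor \cite{ON66}, expressed in the frame $Z_z$. The field $\hat\xi$ is the horizontal lift of the left invariant field $\xi$ for the connection induced on $\hat E \to G$. Hence
\begin{equation}\label{bracket}
[\hat\xi, \hat\eta] = \widehat{[\xi, \eta]} + (2A(\xi_\fm \wedge \eta_\fm),\ 0).
\end{equation}

%%%%%%%
\section{A presentation of the twisted current algebra}\label{alg}

Set $\fg_j := \fk$ for even $j$ and $\fg_j := \fm$ for odd $j$. We consider the following subspaces of the polynomial algebra $\fg[t]$:
\[
L := \sum_{j \geq 0} t^j \fg_j, \qquad
L^+ := \sum_{j \geq 1} t^j \fg_j, \qquad
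L' := \sum_{j \geq 0} t^j \fg_{j+1}.
\]
The Lie algebra $L$ is the semidirect sum of $\fk$ and $L^+$, and $L^+$ is generated by $t\fm$. The space $L'$ consists of the derivatives $a'$ of elements $a \in L$, and $[L, L'] \subset L'$. Both the even and the odd polynomials are dense in $L^2([0,1], \R)$, so $L'$ is dense in $V_\fg$.

We identify $\Lambda^2\fm$ with $\so(\fm)$, and regard $\fk$ as a subalgebra by the isotropy representation. Its orthogonal complement $C$ is the kernel of the bracket $\Lambda^2 \fm \to \fk$. The first lemma is a form of the known maximality of isotropy groups in higher rank (cf.\ \cite{EH99}).

\begin{lem}\label{span}
If $M$ is irreducible of rank at least two, then $C$ is spanned by the elements $x \wedge y$ with $[x,y] = 0$.
\end{lem}

\begin{proof}
Let $B \in \so(\fm)$ be orthogonal to all these elements. We must show that $B \in \fk$. For each $x \in \fm$ the vector $Bx$ is orthogonal to the centralizer of $x$ in $\fm$, that is, $Bx \in [\fk, x]$. Hence $B$ lies in the Lie algebra of the identity component $K'$ of the compact group of all orthogonal transformations preserving each isotropy orbit. This group is irreducible and is not transitive on the unit sphere, and its Lie algebra contains all curvature operators $R(x,y)$. By Simons' holonomy theorem \cite{Sim62}, the tensor $R$ is $K'$-invariant. Thus $B$ is a derivation of the Lie triple system $\fm$ and extends to a derivation of $\fg$ commuting with $\sigma$. Since $\fg$ is semisimple, $B \in \fk$.
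\end{proof}

\begin{lem}\label{nosu2}
Suppose that $M$ is irreducible of rank at least two or is the Cayley plane. Let $I, J$ be anticommuting orthogonal complex structures on a four dimensional subspace $W \subset \fm$, extended by zero on $W^\perp$. Then $I$ and $J$ do not both belong to $\fk$.
\end{lem}

\begin{proof}
For the Cayley plane the weights of $\fm^\C$ are $\frac12(\pm\varepsilon_1 \pm \varepsilon_2 \pm \varepsilon_3 \pm \varepsilon_4)$. At most half of them vanish at a nonzero vector, so every nonzero element of $\fk$ has rank at least $8$ on $\fm$.

Let the rank of $M$ be at least two and suppose that $I, J \in \fk$. Then $IJ = \frac12[I,J] \in \fk$. Let $x, y \in \fm$ commute, and let $x_0, y_0$ be their projections to $W$. Then $y_0$ is orthogonal to $Ix_0$, $Jx_0$ and $IJx_0$, whence $x_0 \wedge y_0 = 0$. Lemma \ref{span} now gives $\so(W) \subset \fk$.

Let $U \supset W$ be a maximal subspace with $\so(U) \subset \fk$. As $\dim U \geq 4$, no two of the three summands in
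\[
\so(\fm) = \so(U) + (U \otimes U^\perp) + \so(U^\perp)
\]
have an irreducible $\so(U)$-module in common. So $\fk$ is the sum of its intersections with them, and the middle intersection has the form $U \otimes U_1$. Then $\so(U + U_1) \subset \fk$, which forces $U_1 = 0$. Thus $U$ is $\fk$-invariant. Hence $\fk = \so(\fm)$, contrary to the assumption on the rank.
\end{proof}

The next proposition is the algebraic basis of this paper. The relation between commuting elements and the homology of $L^+$ goes back to Kostant \cite{Kos04}; see M\"oseneder Frajria--Papi \cite{MP07} for symmetric pairs.

\begin{prop}\label{present}
Suppose that every factor of $M$ has rank at least two or is the Cayley plane. Then $x \mapsto tx$ identifies $L^+$ with the quotient of the free Lie algebra on $\fm$ by the ideal generated by $C \subset \Lambda^2\fm$.
\end{prop}

\begin{proof}
Since $\fm_i \wedge \fm_j \subset C$ for $i \neq j$, we may assume that $M$ is irreducible. The relations of degree two are exactly the elements of $C$. By Hopf's formula it is therefore enough to show that $H_2(L^+ \otimes \C)$ is concentrated in degree two.

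By \cite[Theorems 7.4 and 8.5]{Kac90}, $L^+ \otimes \C$ is the part of positive degree of a graded affine Kac--Moody algebra, whose part of degree zero is $\fk^\C + \C c + \C d$. Let $(a_{ij})$ be the Cartan matrix, $\alpha_i$ the simple roots, $e_i$ the Chevalley generators and $s_i := \deg e_i \geq 0$. The number of simple roots is $\operatorname{rank} \fk + 1$. Since $L^+$ is generated in degree one, $s_i \in \{0,1\}$. The theorem of Garland and Lepowsky \cite[Theorem 8.6]{GL76} states that $H_2(L^+ \otimes \C)$ is a sum of irreducible modules over the part of degree zero, indexed by the Weyl group elements of length two whose two inversions have positive degree. The lowest weight of each module is the sum of the two inversions. Such a weight has the form
\[
\alpha_i + (\alpha_j - a_{ij}\alpha_i), \qquad s_i = 1,\ j \neq i,
\]
and its degree is $1 + s_j - a_{ij}$.

Suppose that this degree is at least three. Then either $s_j = 1$ and $a_{ij} \leq -1$, or $s_j = 0$ and $a_{ij} \leq -2$. Put $v := e_i$. Put $v' := e_j$ in the first case and $v' := [e_i, e_j]$ in the second. In both cases $v$ and $v'$ have degree one, so that we may regard them as elements of $\fm^\C$, and $[v, v'] \neq 0$. The weight of $v \wedge v'$ is $\alpha_i + \alpha_j$ or $2\alpha_i + \alpha_j$ respectively. It is a sum of two roots of degree one in only one way, and these roots have multiplicity one. Hence $v \wedge v'$ spans a weight space of $\Lambda^2\fm^\C = \fk^\C + C^\C$. Since it is not in $C^\C$, we obtain
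\[
v \wedge v' \in \fk^\C .
\]

If $\operatorname{rank}\fk = 1$, then $M$ is locally $SU(3)/SO(3)$. In this case every nonzero element of $\fk^\C$ has rank four on $\fm^\C$, whereas $v \wedge v'$ has rank two. If $\operatorname{rank}\fk \geq 2$, no nonzero combination of $\alpha_i$ and $\alpha_j$ is a multiple of the null root. Hence the weights of $v$ and $v'$ with respect to $\fk^\C$ are linearly independent, and $v, v'$ span an isotropic plane. This plane has a basis $w_1 + \sqrt{-1}\,w_2$, $w_3 + \sqrt{-1}\,w_4$ with $w_1, \dots, w_4 \in \fm$ orthonormal. Taking real and imaginary parts we find that
\[
w_1 \wedge w_3 - w_2 \wedge w_4, \qquad w_1 \wedge w_4 + w_2 \wedge w_3
\]
belong to $\fk$. This contradicts Lemma \ref{nosu2}.
\end{proof}

%%%%%%%
\section{The algebra of horizontal vector fields}\label{hor}

We now apply the presentation to a Riemannian submersion.

\begin{prop}\label{Theta}
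Let $\pi : E \to M$ be as in Theorem \textup{I} or Theorem \textup{II}. Then there is a Lie algebra homomorphism $\Theta$ from $L$ to the vector fields on $\hat E$ such that
\[
\Theta(\kappa) = \hat\kappa \quad (\kappa \in \fk), \qquad \Theta(tx) = \hat x \quad (x \in \fm).
\]
For $a \in L$ the field $\Theta(a)$ projects to the left invariant field $a(1)$ on $G$.
\end{prop}

\begin{proof}
We first show that $A$ vanishes on $C$. Since $E$ has nonnegative curvature, O'Neill's formula gives $3|A(x \wedge y)|^2 \leq |[x,y]|^2$. Thus $A$ vanishes on $\fm_i \wedge \fm_j$ for $i \neq j$. By Lemma \ref{span} it also vanishes on $C_i := C \cap \Lambda^2\fm_i$ for each factor of rank at least two.

Suppose that $\fm_i$ belongs to a Cayley plane. Then $E$ is flat, and O'Neill's formula for the full curvature tensor reads
\[
3\langle A(x_1 \wedge x_2), A(x_3 \wedge x_4)\rangle = \langle [x_1,x_2], [x_3,x_4]\rangle + \omega(x_1,x_2,x_3,x_4).
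\]
Here $\omega$ is the cyclic sum of $\langle A(x_1 \wedge x_2), A(x_3 \wedge x_4)\rangle$ over $x_1, x_2, x_3$, which is an alternating $4$-form (cf.\ \cite{BM18}). We take the trace over $C_i$. The first term on the right contributes nothing. The trace of $\omega$ over $C_i$ is a $Spin(9)$-invariant linear function of $\omega \in \Lambda^4\fm_i^*$. Such a function is zero, because the fourth Betti number of the Cayley plane is zero. Hence $A$ vanishes on $C_i$ in this case too.

By \eqref{bracket} the fields $\hat x$ satisfy the relations in $C$, so Proposition \ref{present} defines $\Theta$ on $L^+$. Formula \eqref{bracket} also gives $[\hat\kappa, \hat\xi] = \widehat{[\kappa,\xi]}$ for $\kappa \in \fk$ and $\xi \in \fg$, and therefore $\Theta$ extends to $L$. The last assertion holds on generators, hence on $L$.
\end{proof}

%%%%%%%
\section{Rigidity: the case of Hilbert spaces}\label{hilb}

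In this section $\pi : V \to M$ is as in Theorem I. Let $u : \hat V \to V$ be the projection. We let vector fields act on $V$-valued functions by differentiation, and write $D_x$ for $\hat x = \Theta(tx)$. Since horizontal geodesics are straight lines, we have
\begin{equation}\label{lines}
\hat\kappa\, u = 0, \qquad D_x u = Z(x), \qquad D_x^2 u = 0, \qquad D_y Z(x) = -D_x Z(y),
\end{equation}
the last equation being the polarization of the third. The first two equations allow us to extend $Z$ from $\fm$ to $L'$ by
\[
Z(a') := \Theta(a)\,u \qquad (a \in L).
\]
Thus each $b \in L'$ gives a smooth function $Z(b) : \hat V \to V$, and each $z \in \hat V$ gives a linear map $Z_z : L' \to V$. By Proposition \ref{Theta} the horizontal part of $Z(a')$ is $Z(a(1)_\fm)$. Since $a(0) \in \fk$, this means that
\begin{equation}\label{start}
\langle Z(y), Z(b)\rangle = \langle y, b\rangle_{L^2} \qquad (y \in \fm,\ b \in L').
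\end{equation}
Our first aim is the identity
\begin{equation}\label{key}
D_x Z(b) = Z([tx, b]).
\end{equation}

\begin{lem}\label{gram}
Let $\fa$ be a subspace of $\fm$, and let $B$ be the smallest $\ad(t\fa)$-invariant subspace of $L'$ containing $\fm$. If \eqref{key} holds for all $x \in \fa$ and $b \in B$, then every $Z_z$ is isometric on $B$.
\end{lem}

\begin{proof}
Consider those $b \in B$ for which $\langle Z(b), Z(c)\rangle = \langle b, c\rangle_{L^2}$ holds on $\hat V$ for all $c \in B$. They form a subspace, which contains $\fm$ by \eqref{start}. Applying $D_x$ with $x \in \fa$ to the equation for $b$, we get
\[
\langle Z([tx,b]), Z(c)\rangle = -\langle Z(b), Z([tx,c])\rangle = -\langle b, [tx,c]\rangle_{L^2} = \langle [tx,b], c\rangle_{L^2}.
\]
So this subspace is $\ad(t\fa)$-invariant and equals $B$.
\end{proof}

\begin{prop}\label{iso}
We have $\Theta(a)Z(b) = Z([a,b])$ for all $a \in L$ and $b \in L'$. Each $Z_z$ extends to a linear isometric embedding $V_\fg \to V$.
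\end{prop}

\begin{proof}
Fix $x \in \fm$, and let $B_x$ be the span of the elements $t^j \ad(x)^j y$ with $y \in \fm$ and $j \geq 0$. For $j \geq 1$ we expand the iterated commutator and use \eqref{lines}:
\[
(\ad(D_x)^j D_y)\,u = D_x^j D_y u - j D_x^{j-1} D_y D_x u = (j+1) D_x^j Z(y).
\]
The left hand side is $\Theta(t^{j+1}\ad(x)^j y)\,u = (j+1) Z(t^j \ad(x)^j y)$. Hence
\[
D_x^j Z(y) = Z(t^j \ad(x)^j y),
\]
and \eqref{key} holds for $b \in B_x$. By Lemma \ref{gram} with $\fa = \R x$, the function $Z(b)$ has constant length for such $b$.

Since $\ad(x)$ is skew-symmetric, $\ad(x)^j \fm = [x, \fg_j]$ for $j \geq 1$. It follows that
\begin{equation}\label{dec}
L' = \sum_{x \in \fm} B_x, \qquad L' = B_x + \{b \in L' \mid [x,b] = 0\} \quad \text{for each } x \in \fm.
\end{equation}
The first equality shows that $Z(b)$ is bounded on $\hat V$ for every $b \in L'$.

Now let $[x,b] = 0$, and take $a \in L^+$ with $a' = b$. Then $[tx, a] = 0$, so
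\[
D_x^2 Z(b) = \Theta(a) D_x^2 u = 0.
\]
Along each integral curve of $\hat x$, the function $Z(b)$ is thus affine and bounded on $\R$, and hence constant. So \eqref{key} holds for this $b$. By the second equality of \eqref{dec} it holds for all $b \in L'$.

For $\kappa \in \fk$ we have $\hat\kappa Z(a') = [\hat\kappa, \Theta(a)]\,u = Z([\kappa, a'])$. Since $\fk$ and $t\fm$ generate $L$, the first assertion follows. The second follows from Lemma \ref{gram} with $\fa = \fm$ and the density of $L'$.
\end{proof}

Next we integrate these equations.

\begin{prop}\label{leaf}
\textup{(i)} The subspace $Z_z(V_\fg)$ is constant along the flows $\varphi^x_s$, $x \in \fm$.

\textup{(ii)} If $z_0 = (u_0, e) \in \hat V$, then $\pi(u_0 + Z_{z_0}(v)) = \Psi(v)$ for all $v \in V_\fg$.
\end{prop}

\begin{proof}
Put $z(s) := \varphi^x_s(z)$ and let $b \in L'$. The $j$-th derivative of $s \mapsto Z_{z(s)}(b)$ is $Z_{z(s)}(\ad(tx)^j b)$, whose length is at most $\|\ad x\|^j \|b\|$. So this function equals its Taylor series, that is,
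\begin{equation}\label{Adflow}
Z_{z(s)} = Z_z \circ \Ad(\exp stx),
\end{equation}
where $\Ad$ acts pointwise on $V_\fg$. This proves (i).

Let $\Gamma$ be the subgroup of $P$ consisting of the paths $h(t) = \exp tx_1 \cdots \exp tx_k$ with $x_i \in \fm$. Starting at $z_0$, follow $\hat x_1, \dots, \hat x_k$ in turn, each for unit time, and call the end point $z_h$. We claim that
\[
z_h = (u_0 + Z_{z_0}(h'h^{-1}),\ h(1)), \qquad Z_{z_h} = Z_{z_0} \circ \Ad(h).
\]
Indeed, replacing $h$ by $h \exp tx$ adds $\Ad(h)x$ to $h'h^{-1}$, so the claim follows from \eqref{flow} and \eqref{Adflow} by induction on $k$. As $z_h \in \hat V$, we obtain (ii) for $v = h'h^{-1}$ with $h \in \Gamma$.

It remains to see that $\Gamma$ is dense in $P$. The $H^1$-paths $a$ in $\fg$ with $a(0) = 0$ and $\exp(\R a) \subset \overline\Gamma$ form a closed Lie subalgebra, by the Trotter product and commutator formulas. It contains $t\fm$ and hence $L^+$. The latter is dense, because $L'$ is dense in $V_\fg$. Since $P$ is connected, $\overline\Gamma = P$.
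\end{proof}

We have found a copy of the parallel transport map inside $V$. To split off the remaining directions, set $N_z := Z_z(V_\fg)^\perp$. Every $w \in N_z$ is vertical, so $\tilde w := (w, 0)$ is tangent to $\hat V$ at $z$.

\begin{lem}\label{normal}
If $w \in N_z$, then $\tilde w\, Z(b) = 0$ for all $b \in L'$.
\end{lem}

\begin{proof}
Fix $x \in \fm$ and define a bounded operator $T : N_z \to V$ by $Tw := \tilde w\, Z(x)$. The $1$-form $\langle Z(x), du\rangle$ on $\hat V$ equals $\langle x, g^{-1}dg\rangle$ and so is pulled back from $G$. Its exterior derivative is therefore annihilated by $\tilde w$. This means that
\[
\langle Tw,\ \zeta u\rangle = \langle \zeta Z(x),\ w\rangle \qquad \text{for all } \zeta \in T_z\hat V.
\]
For $\zeta = \Theta(a)$ the right hand side is $\langle Z([a,x]), w\rangle = 0$. Hence $T(N_z) \subset N_z$. Taking $\zeta = \tilde w_1$ with $w_1 \in N_z$, we see that $T$ is self-adjoint.

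By \eqref{flow} we have $d\varphi^x_s(\tilde w) = (w + sTw, 0)$. Since $\varphi^x_s$ is a diffeomorphism, $1 + sT$ is bounded from below for every $s \in \R$. A nonzero self-adjoint operator has a nonzero approximate eigenvalue, so $T = 0$.

Thus $d\varphi^x_s(w,0) = (w,0)$, and by Proposition \ref{leaf} (i) the argument can be repeated at $\varphi^x_s(z)$. We obtain
\[
\tilde w\,(u \circ \varphi^{x_k}_{s_k} \circ \dots \circ \varphi^{x_1}_{s_1}) = w
\]
for all $x_i \in \fm$ and $s_i \in \R$. Differentiation in $s_1, \dots, s_k$ at zero gives $\tilde w\,(D_{x_1} \cdots D_{x_k} u) = 0$ for $k \geq 1$. Each $Z(b)$ is a linear combination of such functions $D_{x_1} \cdots D_{x_k} u$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{I}]
Choose $z_0 = (u_0, e) \in \hat V$ and put $N := N_{z_0}$. By Proposition \ref{leaf} (ii) it suffices to show that each $w_0 \in N$ is vertical at every point of $V$. Indeed, we then have
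\[
\pi(u_0 + Z_{z_0}(v) + w_0) = \Psi(v) \qquad (v \in V_\fg,\ w_0 \in N).
\]
Consider the bounded lower semicontinuous function
\[
f(z) := \sup\{\langle Z_z(b), w_0\rangle \mid b \in L',\ \|b\| \leq 1\},
\]
which vanishes at $z_0$. We claim that there is a constant $c$ such that
\begin{equation}\label{est}
|\langle \zeta Z(b), w_0\rangle| \leq c\, |\zeta|\, \|b\|\, f(z) \qquad (z \in \hat V,\ \zeta \in T_z\hat V,\ b \in L'),
\end{equation}
where $|\zeta|$ is measured in $V \times G$.

First let $\zeta = \Theta(a)_z + \tilde w = (Z_z(a') + w,\ g\,a(1))$, where $a \in L$ and $w \in N_z$. Then $\sup_{[0,1]} |a| \leq |a(1)| + \|a'\| \leq 2|\zeta|$. By Proposition \ref{iso} and Lemma \ref{normal} we have $\zeta Z(b) = Z_z([a,b])$, which gives \eqref{est}. The vectors $\zeta$ of this form are dense in $T_z\hat V$, since they form a subspace which contains $\ker du$ and has dense image under $du$. This proves the claim.

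Let $z(s)$, $0 \leq s \leq 1$, be a smooth curve in $\hat V$ starting at $z_0$. We integrate \eqref{est} along it and take the supremum over $b$. This yields
\[
f(z(s)) \leq c' \int_0^s f(z(\tau))\, d\tau
\]
with a constant $c'$, and so $f(z(s)) = 0$ by Gronwall's inequality. In particular $w_0$ is orthogonal to the horizontal space $Z_{z(1)}(\fm)$. Every segment in $V$ starting at $u_0$ lifts to such a curve, and the proof is complete.
\end{proof}

%%%%%%%
\section{Rigidity: the case of closed manifolds}\label{closed}

In this section $\pi : E \to M$ is as in Theorem II. Then $K$ and $\hat E$ are connected. We show that $\Theta$ factors through a finite dimensional quotient of $L$, and we find a copy of $\fg$ in that quotient.

The \emph{dual leaf} through a point of $E$ is the set of points which can be joined to it by piecewise horizontal geodesics. It is an immersed submanifold. As $E$ is closed and nonnegatively curved, we have the following results of Wilking \cite[Theorems 2, 3 (b) and Section 3]{Wil07}:
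\begin{enumerate}
\item[(W1)] a geodesic perpendicular to one dual leaf is perpendicular to every dual leaf it meets, and in particular is vertical;
\item[(W2)] the normal bundle of a dual leaf is parallel along horizontal geodesics.
\end{enumerate}
By an \emph{orbit} we mean an orbit in $\hat E$ of the group generated by the flows $\varphi^\xi_s$ with $\xi \in \fk \cup \fm_1 \cup \dots \cup \fm_r$. The flows belonging to different $\fm_i$ commute, so this group contains $\varphi^x_s$ for all $x \in \fm$. Hence the orbits are the inverse images of the dual leaves. The next lemma uses Rauch's theorem in the manner of Perelman \cite{Per94} and Wilking \cite{Wil07}.

\begin{lem}\label{jet}
Let $a \in L$. If the $1$-jet of $\Theta(a)$ vanishes at every point of an open subset $U$ of an orbit, then $\Theta(a)$ vanishes on a neighborhood of $U$ in $\hat E$.
\end{lem}

\begin{proof}
Let $c(s)$ be a horizontal geodesic, and let $v(s)$ be a parallel field along $c$ with $v(0)$ normal to the dual leaf. By (W1) and (W2) the curve $\exp v(s)$ projects to $\pi \circ c$. If $|v|$ is less than a constant $\varepsilon > 0$ depending only on $E$, the second Rauch comparison theorem shows that the speed of this curve is at most that of $c$. So the curve is horizontal.

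Let $O$ be the orbit containing $U$. Let $\nu \subset T\hat E$ be the bundle over $O$ of the vectors $(v,0)$ at $(p,g) \in O$, where $v$ is normal to the dual leaf and $|v| < \varepsilon$. Define $\operatorname{Exp} : \nu \to \hat E$ by sending such a vector to $(\exp_p v, g)$. This is a local diffeomorphism along the zero section. We have just shown that
\[
\varphi^x_s(\exp v(0), g) = (\exp v(s),\ g \exp sx), \qquad \text{where } c(s) = \exp_p sZ_{(p,g)}(x).
\]
Differentiating at the zero section we get $d\varphi^x_s(v(0),0) = (v(s),0)$. Hence $d\varphi^x_s$ preserves $\nu$, and $\operatorname{Exp} \circ\, d\varphi^x_s = \varphi^x_s \circ \operatorname{Exp}$. The same clearly holds for $\varphi^\kappa_s$.

Let $X^T$ denote the complete lift to $T\hat E$ of a vector field $X$, that is, the generator of the differential of its flow. The map $X \mapsto X^T$ preserves brackets. Therefore $\Theta(a)^T$ is tangent to $\nu$ and is $\operatorname{Exp}$-related to $\Theta(a)$. By assumption $\Theta(a)^T$ vanishes over $U$. So $\Theta(a)$ vanishes on $\operatorname{Exp}(\nu|_U)$.
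\end{proof}

Let $q$ be an even real polynomial. We write $\ord_q(z)$ for the least order of vanishing at $z$ of the fields $\Theta(qty)$, $y \in \fm$, and $Y_q$ for the interior of their common zero set.

\begin{lem}\label{order}
Let $\xi \in \fk \cup \fm_1 \cup \dots \cup \fm_r$. Then $\ord_q(\varphi^\xi_s(z)) \geq \ord_q(z) - n$, and $\varphi^\xi_s$ preserves $Y_q$.
\end{lem}

\begin{proof}
For $\xi \in \fk$ the flow preserves the space $\Theta(qt\fm)$. Let $0 \neq \xi \in \fm_i$. The fields $\Theta(qty)$ with $y \in \R\xi + \sum_{j \neq i}\fm_j$ commute with $\hat\xi$ and are thus invariant under its flow. Since $\fm_i$ is irreducible, $\Theta(qt\fm)$ is spanned by the fields obtained from these by at most $n$ brackets with fields $\hat\kappa$. Each bracket lowers the order of vanishing by at most one, and preserves vanishing on an open set.
\end{proof}

\begin{prop}\label{finite}
There is a nonzero even polynomial $q$ with $\Theta(qL) = 0$.
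\end{prop}

\begin{proof}
Fix $z \in \hat E$. By Sussmann's orbit theorem \cite{Sus73} there exist an integer $l$ and a nonempty open subset $U$ of the orbit of $z$, each point of which is reached from $z$ by $l$ successive flows of the above kind. The space of jets of a given order at $z$ is finite dimensional, while the space of even polynomials is not. So there is $q \neq 0$ with $\ord_q(z) \geq ln + 2$. By Lemma \ref{order} we have $\ord_q \geq 2$ on $U$. Thus $Y_q$ is nonempty by Lemma \ref{jet}.

By Lemma \ref{order} the set $Y_q$, and hence its closure, is a union of orbits. On the closure we have $\ord_q = \infty$. Lemma \ref{jet} now shows that $Y_q$ is closed. Since it is also open, $Y_q = \hat E$. So the ideal $\ker\Theta$ contains $qt\fm$, and therefore contains $qL^+ \supset qt^2L$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{II}]
Take $q$ as in Proposition \ref{finite}. After multiplying it by $t^2 - 1$, we can write $q = (t^2-1)^m q_0$ with $m \geq 1$, $q_0$ even and $q_0(1) \neq 0$. By the Chinese remainder theorem there is a polynomial $\eta$ with
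\[
\eta \equiv 1 \bmod (t-1)^m, \qquad \eta \equiv -1 \bmod (t+1)^m, \qquad \eta \equiv 0 \bmod q_0.
\]
The odd part of $\eta$ satisfies the same congruences, so we take $\eta$ odd. Define $\rho : \fg \to L$ by
\[
\rho(\kappa + x) := \eta^2\kappa + \eta x \qquad (\kappa \in \fk,\ x \in \fm).
\]
Since $q$ divides $\eta^3 - \eta$, the map $\rho$ is a homomorphism modulo $qL$. Hence $\Theta \circ \rho$ is a homomorphism. As $\hat E$ is compact and $G$ is simply connected, it integrates to a right action $(z, g) \mapsto z * g$. This action covers the right translations of $G$, because $\rho(\xi)(1) = \xi$. Moreover $[\kappa, \rho(\xi)] = \rho([\kappa,\xi])$, and so
\begin{equation}\label{compat}
(z * g)k = (zk) * (k^{-1}gk) \qquad (g \in G,\ k \in K).
\end{equation}

Identify $F$ with the fiber of $\hat E \to G$ over $e$. By \eqref{compat}, the formula $k \cdot f := (f * k)k^{-1}$ defines a left action of $K$ on $F$. The map $G \times F \to \hat E$, $(g,f) \mapsto f * g$, is a diffeomorphism over $G$, and \eqref{compat} gives
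\[
(f * g)k = (k^{-1} \cdot f) * (gk).
\]
Dividing by $K$ we obtain $E \cong G \times_K F$ over $M$. If $M$ is a Lie group, then $G = M \times M \to M$ has a section, and so the associated bundle is trivial.
\end{proof}

%%%%%%%
\section{Counterexamples in rank one}\label{counter}

We show that the assumptions on $M$ cannot be dropped. The rank of the integrability tensor $A$ does not change under isometries or under the addition of a trivial factor. For the map \eqref{Psi} over any normal homogeneous space $G/K$, the manifold $\hat V_\fg$ is the group of $H^1$-paths $h$ in $G$ with $h(0) \in K$. Here $u = h'h^{-1}$, and $\hat x$ is the left invariant field $tx$ for $x \in \fk^\perp$. Hence $A(x \wedge y)$ is the vertical part of $\Ad(h)\,t[x,y]$. In particular $A$ has rank at most $\dim \fg$, and it has rank exactly $\dim\fk$ for a symmetric pair.

\begin{example}
Let $M$ be $\C P^k$ or $\mathbb{H}P^k$ with $k \geq 2$. Compose the parallel transport map over a round sphere with the Hopf fibration onto $M$. The integrability tensor of the first map is injective on $\Lambda^2$. Its restriction is a component of the integrability tensor of the composition, which therefore has rank $\dim\Lambda^2\fm > \dim\fk$. So Theorem I fails for these spaces.
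\end{example}

\begin{example}
A normal homogeneous metric on $G_2/SU(3) = S^6$ is round. The integrability tensor of $V_{\fg_2} \to S^6$ has rank at most $14$, while that of $V_{\so(7)} \to S^6$ has rank $15$. So Theorem I fails for $S^6$. We do not decide the question for the other spheres.
\end{example}

\begin{example}
With normal homogeneous metrics, $G_2/U(2) \to G_2/SU(3)$ is a Riemannian submersion from a closed nonnegatively curved manifold onto the round sphere $S^6 = Spin(7)/Spin(6)$, with fiber $\C P^2$. The simple group $Spin(6)$ has dimension greater than $10$, so it acts only trivially on a $4$-manifold. If the conclusion of Theorem II held, $G_2/U(2)$ would thus be diffeomorphic to $S^6 \times \C P^2$. But $G_2/U(2)$ is a K\"ahler manifold, whereas every class in $H^2(S^6 \times \C P^2; \R)$ has vanishing cube. So Theorem II fails for $S^6$.
\end{example}

\end{document}
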